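\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}

\title{Double poles and blow-up for a complex valued semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how complex valued solutions of $z_t=\Delta z+z^2$ blow up in two situations. In one dimension, suppose that the imaginary part changes sign once. Under a condition at infinity, every blow-up is caused by one double pole which reaches the real axis along an analytic path, and the rate is $(T-t)^{-2m}$ for a positive integer $m$. For the viscous Constantin--Lax--Majda equation no extra condition is needed. In every dimension, and with no sign condition, we prove that one-point blow-up with a double pole profile and the exact rate $(T-t)^{-2}$ is stable and generic.
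\end{abstract}

\section{Introduction}
We consider the equation
\begin{equation}\label{eq}
 z_t=\Delta z+z^2,\qquad x\in\R^n,
\end{equation}
for a complex valued function $z=a+ib$. Its real form is
\[
 a_t=\Delta a+a^2-b^2,\qquad b_t=\Delta b+2ab .
\]
The initial data $z_0=a_0+ib_0$ belong to the space $C_0$ of continuous functions vanishing at infinity. We write $T=T[z_0]$ for the maximal existence time. If $T<\infty$, the solution {\it blows up}, and $x_0$ is a {\it blow-up point} if $z$ is unbounded in every neighborhood of $(x_0,T)$. The blow-up is of {\it type I} if
\begin{equation}\label{typeI}
 \sup_{0<t<T}(T-t)\|z(t)\|_\infty<\infty .
\end{equation}
For $n=1$, let $C_0^+\subset C_0$ be the closed invariant subspace of functions with a bounded holomorphic extension to the upper half-plane. On $C_0^+$, the substitution $z=(H\omega-i\omega)/2$, with $H$ the Hilbert transform, turns \eqref{eq} into the viscous Constantin--Lax--Majda equation \cite{CLM,Schochet}
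\begin{equation}\label{clm}
 \omega_t=\omega H\omega+\omega_{xx}.
\end{equation}
Every real $\omega_0\in H^1(\R)$ gives data in $C_0^+$.

Criteria for global existence and for blow-up were obtained by Guo, Ninomiya, Shimojo and Yanagida \cite{Guo}. Blow-up solutions that stay close to the real type I regime are studied in \cite{Nouaili,Harada2,Duong}. Our starting point is the following result, which relates blow-up to the zeros of $b$.

\begin{thm}[{\rm Harada, Theorem 1.4 of \cite{Harada}}]\label{thmH}
Let $n=1$, and let a solution with bounded continuous data blow up with \eqref{typeI}. If $b_0$ has exactly one zero, then the zero $\gamma(t)$ of $b(t)$ is continuous up to $t=T$, and the blow-up point is $\gamma(T)$.
\end{thm}

This leaves open whether \eqref{typeI} holds, and what the singularity looks like. A different behavior appears in the explicit solutions of Schochet \cite{Schochet}, with constants corrected in \cite{Ambrose}:
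\begin{equation}\label{schochet}
 z=-\frac6{(x-\sigma_1)^2}-\frac6{(x-\sigma_2)^2}-\frac{K}{(x-\sigma_1)(x-\sigma_2)},\qquad K=12(3\pm\sqrt6).
\end{equation}
Here $\sigma_1(t)+\sigma_2(t)$ is constant and $\frac{d}{dt}(\sigma_1-\sigma_2)^2=-\frac{10}3K$. If both poles start on the negative imaginary axis, then $b$ has one zero, the upper pole reaches the origin in finite time, and $\|z(t)\|_\infty$ grows like $(T-t)^{-2}$. The recent simulations of \eqref{clm} in \cite{Lushnikov}, for odd data with one sign change, show a stable collapse onto the same profile. We know of no proof of such a behavior for solutions that are not explicit.

Our first result classifies blow-up in the setting of Theorem \ref{thmH}, with no assumption on the rate.

\begin{thm}\label{thmA}
Let $n=1$, $z_0\in C_0$ and $T<\infty$. Suppose that $b_0\not\equiv0$ changes sign at most once, and that one of the following holds.
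\begin{enumerate}[\rm(A)]
\item $z_0\in C_0^+$.
\item $z_0\in C^1(\R)$, and for large $|x|$ we have $b_0(x)\ne0$ and $|z_0'(x)|\le C|b_0(x)|$.
\item $z$ is bounded on $\{|x|\ge L\}\times(0,T)$ for some $L$.
\end{enumerate}
Then there is a function $\sigma(t)$, holomorphic near $T$, with $\sigma(T)\in\R$ and $\im\sigma(t)\neq0$ for real $t<T$, such that
\begin{equation}\label{pole1}
 z(x,t)=-\frac{6}{(x-\sigma(t))^2}+O\Big(1+\frac1{|x-\sigma(t)|}\Big)
\end{equation}
uniformly for $x\in\R$ as $t\uparrow T$. In particular, $\sigma(T)$ is the only blow-up point, the zero $\gamma(t)$ of $b(t)$ tends to $\sigma(T)$, and for some integer $m\ge1$
\[
 0<\lim_{t\uparrow T}(T-t)^{2m}\|z(t)\|_\infty<\infty .
\]
\end{thm}

Case (A) contains every blow-up solution of \eqref{clm} whose initial vorticity lies in $H^1(\R)$ and changes sign once. Condition (B) allows algebraic and exponential tails. Condition (C) follows from \eqref{typeI}, and this gives a statement with no condition on the tails.

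\begin{cor}\label{cor}
Let $n=1$ and $z_0\in C_0$. If $b_0\not\equiv0$ changes sign at most once, then the solution does not undergo type I blow-up.
\end{cor}

So for decaying data the conclusion of Theorem \ref{thmH} holds under (A), (B) or (C), while its hypothesis \eqref{typeI} is never satisfied. The corollary applies to the example $a_0=(3-4x^2)e^{-x^2}$, $b_0=2xe^{-x^2}$ of \cite{Guo}. We do not know whether the alternatives (A)--(C) can be dropped from Theorem \ref{thmA}, nor which integers $m\ge2$ occur.

Our second result needs no sign condition and holds in all dimensions. We write $x=(x_1,x')$ and $\nabla'=\nabla_{x'}$. When $n=1$, everything involving $x'$ is absent.

\begin{thm}\label{thmB}
Let $\cX=C_0$ with $n\ge1$, or $\cX=C_0^+$ with $n=1$. There is an open set $\cP\subset\cX$ with the following properties.
\begin{enumerate}[\rm(i)]
\item Every $z_0\in\cX$ with $T[z_0]<\infty$ is a limit of data $z_0^j\in\cP$ with $T[z_0^j]\to T[z_0]$.
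\item For $z_0\in\cP$, the solution blows up at exactly one point and is bounded outside every neighborhood of it. In suitable Euclidean coordinates centered at this point,
\begin{equation}\label{polen}
 z=-\frac{6(1+\nabla'\sigma\cdot\nabla'\sigma)}{(x_1-\sigma(x',t))^2}+O\Big(\frac1{|x_1-\sigma(x',t)|}\Big)
\end{equation}
for $(x,t)$ near $(0,T)$, $t<T$. The function $\sigma$ is holomorphic near $(0,T)$, and
\[
 \sigma=-c(T-t)-Q(x')+O\big(|x'|^3+|x'||T-t|+|T-t|^2\big),
\]
where $\im c>0$ and $Q$ is a complex quadratic form with positive definite imaginary part. Moreover $(T-t)^2\|z(t)\|_\infty\to6/(\im c)^2$.
\end{enumerate}
\end{thm}

Thus the generic singularity has width $T-t$ in one direction and $\sqrt{T-t}$ in the others. The set $\cP$ contains the solutions \eqref{schochet} with poles on the negative imaginary axis, so their blow-up is stable.

Both proofs work with the extension of $z$ to complex $x$ and $t$. Section \ref{s3} shows that a solution which is close to $-6/x_1^2$ on one complex polydisc has a pole along an analytic hypersurface. In Section \ref{s4} we apply Harada's idea of counting the zeros of $b$ on all lines $\im x=\mathrm{const}$ at once. This shows that $z$ omits a half-line, and the Schwarz--Pick lemma then takes the place of \eqref{typeI}. In Section \ref{s5} we touch the singular set by a smooth domain and identify the blow-up limit by Liouville's theorem.

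As usual for such singularities, the word ``pole'' allows logarithmic terms of higher order. The formal expansion with these terms is discussed by Fasondini, King and Weideman \cite{FKW}. Solutions with a prescribed singular hypersurface are constructed by Fuchsian reduction in \cite{Kobayashi,Kichenassamy}, and \cite{Kichenassamy} also treats their stability for wave equations. Complex singularities of another evolution equation are located for small times in \cite{Costin}. The use of complex time goes back to Masuda \cite{Masuda}. The notion of a noncharacteristic solution is modelled on the theory of wave equations \cite{MZ}.

\section{Preliminary}
\subsection{Functional setting}
For complex vectors, $u\cdot v=\sum u_jv_j$, and $\Delta=\sum\pa_{x_j}^2$. We use three standard consequences of Duhamel's formula.
\begin{enumerate}[(P1)]
\item $T[\,\cdot\,]$ is lower semicontinuous on $C_0$, and $\|z(t)\|_\infty\ge1/(T-t)$.
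\item If $\|z_0\|_\infty\le K$, then $z$ extends holomorphically in $t$ to $\{|\arg t|<\pi/4,\ |t|<c/K\}$, is bounded there by $CK$, and depends holomorphically on $z_0$.
\item For $0<t_1<T$, the map $(\zeta,t,\tilde z_0)\mapsto\tilde z(\cdot+\zeta,t)\in C_0$ extends holomorphically to a neighborhood of $(0,t_1,z_0)$ in $\C^n\times\C\times C_0$. Here $\tilde z$ is the solution with data $\tilde z_0$.
\end{enumerate}
For (P3), note that $u(x,s)=\tilde z(x+\beta s,\mu s)$ solves $u_s=\mu(\Delta u+u^2)+\beta\cdot\nabla u$. The solution of this equation on $[0,t_1]$ is holomorphic in $(\mu,\beta,\tilde z_0)$ near $(1,0,z_0)$.

Fix $t_1\in(0,T)$. For small $(y,\tau)\in\R^n\times\R$, let $T(y,\tau)\in(t_1,\infty]$ be the blow-up time of the solution which equals $z(\cdot+iy,t_1+i\tau)$ at time $t_1$. This function is lower semicontinuous, $T(0,0)=T$, and its germ at the origin does not depend on $t_1$. We put $T(y)=T(y,0)$.

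Solving \eqref{eq} for a fixed time from the data $z(\cdot+\zeta,t)$ gives a holomorphic function of $(\zeta,t)$, which for real $(\zeta,t)$ is a translate of $z$. Hence $z$ extends to a holomorphic solution on
\[
 \Omega=\{(x,t)\in\C^n\times\C:\ (\im x,\im t)\text{ small},\ t_1<\re t<T(\im x,\im t)\}.
\]
On a subset of $\Omega$ where $(\im x,t)$ ranges over a compact set allowed by these inequalities, $z$ is bounded and tends to zero as $|\re x|\to\infty$. It also depends holomorphically on $z_0$ in the supremum norm of that subset.

\subsection{Four auxiliary lemmas}
The first lemma is a holomorphic version of the doubling argument of \cite{PQS}.

\begin{lem}\label{univ}
A holomorphic solution of \eqref{eq} on $\{|x_j|<r\ (1\le j\le n),\ |t|<r^2\}$ satisfies $|z(0,0)|\le(16+32n)/r^2$.
\end{lem}
\begin{proof}
By shrinking $r$ we may assume that $z$ is continuous on the closure. Let $d$ be the distance to the boundary for the metric $\max(|x_j-\tilde x_j|,|t-\tilde t|^{1/2})$. Let $d^2|z|$ attain its maximum $K>0$ at a point where $d=d_0$. Within distance $d_0/2$ of this point, $|z|\le4K/d_0^2$. Cauchy's estimates at the point give $K^2/d_0^4=|z_t-\Delta z|\le(16+32n)K/d_0^4$.
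\end{proof}

Next is the case of Sturm's theorem that we need \cite{Matano,Angenent}. We say that a function has {\it pattern $(-,+)$} if it is $\le0$ to the left and $\ge0$ to the right of some point of $[-\infty,\infty]$.

\begin{lem}\label{sturm}
Let $b\not\equiv0$ be a bounded solution of $b_t=b_{xx}+Vb$ with $V$ real and bounded, either on $\R$ or on a compact interval at whose ends $b$ never vanishes. If $b$ has pattern $(-,+)$ initially, then at each later time it has at most one zero, and $b_x>0$ at that zero.
\end{lem}

\begin{lem}\label{montel}
Let $D\subset\C$ be a domain, $B\subset D$ a closed disc and $\cK\subset D$ compact. There is a constant $C$ with the following property. If $f$ is holomorphic in $D$, $|f|\le N$ on $B$, and $f$ takes each of the values $\pm2N$ at most once, then $|f|\le CN$ on $\cK$.
\end{lem}
\begin{proof}
Take $N=1$ and a sequence of such functions. Along a subsequence, the points where the values $\pm2$ are taken are absent or converge on the Riemann sphere. Away from the at most two limit points, the sequence is normal by Montel's theorem. It is bounded on $B$, so it is locally bounded there. The maximum principle gives local bounds at the limit points as well.
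\end{proof}

\begin{lem}\label{pick}
Let $G$ be holomorphic with $\im G\ge0$ in the strip $0<\im x<d$, and let $s\in\R$.
\begin{enumerate}[\rm(i)]
\item $\tan(\pi y/2d)\,|G(s+iy)|$ is nondecreasing in $y\in(0,d)$.
\item For some $\mu\ge0$, $rG(s+rx)\to-\mu/x$ as $r\downarrow0$, locally uniformly in $\im x>0$.
\end{enumerate}
\end{lem}
\begin{proof}
The Schwarz--Pick lemma gives $|G'|\le\pi|G|/(d\sin(\pi y/d))$, which proves (i). For (ii), use the variable $\zeta=e^{\pi(x-s)/d}$ in the upper half-plane. By the Herglotz representation, $(1-\zeta)G$ tends nontangentially to the mass of the representing measure at $\zeta=1$.
\end{proof}

\section{Local conditions for a double pole}\label{s3}
Put $w=(x',t)$. For $0<\eta\le1$ and a constant $R=R(n)$ fixed below, let
\[
 \cQ_\eta=\{|x_1-i|<\tfrac12,\ |x_j|<R\ (j\ge2),\ |t|<R\eta\},\qquad
 \cW_\eta=\{|x_j|<2\ (j\ge2),\ |t|<2\eta\}.
\]

\begin{pro}\label{chart}
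There is $R$ such that for each $\eta\in(0,1]$ there is $\epsilon>0$ with the following properties. Let $z$ be a holomorphic solution of \eqref{eq} on $\cQ_\eta$.
\begin{enumerate}[\rm(i)]
\item If $\sup|z|<\epsilon$, then $z$ extends holomorphically to $\{|x_1-i|<3\}\times\cW_\eta$, with $|z|\le1$.
\item If $\sup|z+6/x_1^2|<\epsilon$, then there is a holomorphic function $\sigma$ on $\cW_\eta$, with $|\sigma|+|\nabla'\sigma|<1/8$, as follows. Put $\Phi=x_1-\sigma(w)$ and $g=1+\nabla'\sigma\cdot\nabla'\sigma$. Then $z$ extends holomorphically to
\[
 \{w\in\cW_\eta,\ 0<|\Phi|<2,\ |\arg\Phi-\pi/2|<3\pi/4\},
\]
and there
\begin{equation}\label{est}
 |z+6g/\Phi^2|\le1/|\Phi| .
\end{equation}
The function $\sigma$ and the extension depend holomorphically on $z$.
\end{enumerate}
\end{pro}

\begin{proof}
We begin with (ii). Constants in $O(\cdot)$ may depend on $n$ and $\eta$.

{\it Step 1: change of variables.} Write $z=-6/\xi^2$ with $\xi=x_1+O(\epsilon)$. Then
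\[
 \xi_t=\Delta\xi+3E/\xi,\qquad E=1-\nabla\xi\cdot\nabla\xi .
\]
For $|\xi-i|<1/4$ we can solve for $x_1=X(\xi,w)=\xi+O(\epsilon)$. Put $p=X_\xi$ and $P=\nabla'X$. In the independent variables $(\xi,w)$ we have
\[
 p=\Big(\frac{1+P\cdot P}{1-E}\Big)^{1/2},\qquad \xi_t=-\frac{X_t}p,\qquad
 \Delta\xi=-\frac12E_\xi-\nabla'\cdot\frac Pp .
\]
Set $X=\xi+\eta Y$ and $t=\eta\tilde t$, and regard $p$ as the above function of $(P,E)$. Then
\[
 Y_\xi=\frac{p-1}\eta,\qquad P_\xi=\nabla'p,\qquad
 E_\xi=\frac6\xi E+\frac{2Y_{\tilde t}}p-2\nabla'\cdot\frac Pp .
\]
With $V=(Y,P,E)$ and $\tilde w=(x',\tilde t)\in\C^n$, this system has the form
\begin{equation}\label{sys}
 V_\xi=\frac6\xi\Pi V+\sum_{j=1}^nA_j(V)\pa_{\tilde w_j}V+\eta^{-1}f(V).
\end{equation}
Here $\Pi$ is the projection on the last component. The functions $A_j$ and $f$ are holomorphic near $0$ and independent of $\eta$, and $f(0)=0$. The Cauchy data $V(i,\cdot)$ are $O(\epsilon)$ on the polydisc of radius $R-1$.

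{\it Step 2: continuation towards $\xi=0$.} For a power series $u=\sum u_\alpha\tilde w^\alpha$, let $\|u\|_\rho=\sum|u_\alpha|\rho^{|\alpha|}$. For vectors, sum over the components. This is an algebra norm, and $\sum_j\|\pa_ju\|_\rho=\pa_\rho\|u\|_\rho$. There are $\kappa,K>0$, depending only on $n$, such that $\|V\|_\rho\le\kappa$ implies
\[
 \|A_j(V)U\|_\rho\le K\|U\|_\rho,\qquad \|f(V)\|_\rho\le K\|V\|_\rho .
\]
Put $R_1=12K+4$ and $R=2R_1+1$. Then $\|V(i)\|_{R_1}=O(\epsilon)$.

Let $\xi=ie^{-\zeta}$ with $\zeta$ in $\Sigma=\{\re\zeta>-1,\ |\im\zeta|<\pi\}$. The image of a segment $[0,\zeta]\subset\Sigma$ has length at most $e(1+\pi)<12$. Along it, $|\xi|$ is monotone and less than $e$.

Truncate \eqref{sys} and its data to polynomials of degree at most $N$ in $\tilde w$. This gives a holomorphic ordinary differential equation, with solution $V^N$. Parametrize one of the above paths by arc length $s$, and put $v(s)=\|V^N(\xi(s))\|_{R_1-Ks}$. Truncation does not increase norms, and the decrease of the radius cancels the terms containing $A_j$. Hence, as long as $v\le\kappa$,
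\[
 v'\le\Big(\frac K\eta+6\Big(\frac{d}{ds}\log|\xi|\Big)_+\Big)v,\qquad\text{so that}\qquad v\le e^{6+12K/\eta}\,v(0).
\]
For small $\epsilon$ this stays below $\kappa$. Thus $V^N$ is holomorphic on $\Sigma$, with $\|V^N\|_4=O(\epsilon)$ uniformly in $N$.

Any locally uniform limit solves \eqref{sys} with the given data. These data determine the Taylor series at $\zeta=0$. So the whole sequence converges, and its limit continues the original $V$. The limit is holomorphic in $z$, since each $V^N$ is.

{\it Step 3: the limit $\xi\to0$.} On the polydisc of radius $3$, both $V$ and $\nabla_{\tilde w}V$ are $O(\epsilon)$. Hence $Y_\xi$ and $P_\xi$ are $O(\epsilon)$. So $X$ has a holomorphic limit $\sigma(w)=O(\epsilon)$ as $\xi\to0$, and $P=\nabla'\sigma+O(\epsilon|\xi|)$. Integrating $(\xi^{-6}E)_\xi=O(\epsilon|\xi|^{-6})$ radially from $|\xi|=1$ gives $E=O(\epsilon|\xi|)$. Therefore $X_\xi=g^{1/2}+O(\epsilon|\xi|)$, and
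\[
 \Phi=X-\sigma=g^{1/2}\xi\,\big(1+O(\epsilon|\xi|)\big).
\]
In particular $-\log(\Phi/i)=\zeta+O(\epsilon)$ on $\Sigma$. By Rouch\'e's theorem, each $\Phi$ with $0<|\Phi|<2$ and $|\arg\Phi-\pi/2|<3\pi/4$ comes from exactly one $\zeta$, counted with multiplicity. So $z=-6/\xi^2$ is the desired extension, and \eqref{est} holds for small $\epsilon$.

For (i), use $\xi=x_1$ and $V=(Y,q,P)=(z/\eta,z_{x_1},\nabla'z)$. Then
\[
 Y_\xi=q/\eta,\qquad q_\xi=Y_{\tilde t}-\nabla'\cdot P-\eta^2Y^2,\qquad P_\xi=\nabla'q .
\]
Step 2 applies without the singular term, along segments of length less than $3$ starting at $i$. We choose $K$ large enough for both systems.
\end{proof}

\begin{lem}\label{rect}
In the situation of Proposition \ref{chart}{\rm(ii)}, fix $w\in\cW_\eta$ and $h\in(-\frac12,1)$. Suppose that the given solution is also holomorphic near the rectangle $\{|\re x_1|\le\frac14,\ h\le\im x_1\le1\}\times\{w\}$. Then $\im\sigma(w)<h$, and the solution agrees with the extension near this rectangle. If the assumption holds for all $h>0$ and $z(iy,w)$ is unbounded as $y\downarrow0$, then $\sigma(w)=0$.
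\end{lem}
\begin{proof}
The two functions agree near the part of the rectangle where $\im x_1>\im\sigma(w)$. If $\im\sigma(w)\ge h$, then $\sigma(w)$ lies in the rectangle, and \eqref{est} contradicts the boundedness of $z$ there. In the last statement we obtain $\im\sigma(w)\le0$. So \eqref{est} holds at $x_1=iy$ for $0<y\le1$, and this forces $\sigma(w)=0$.
\end{proof}

We will apply these results to the rescaled solutions
\begin{equation}\label{resc}
 z_r(x,t)=r^2z(x_0+rx,\,t_0+r^2t).
\end{equation}

\section{Blow-up of solutions with one zero}\label{s4}
In this section $n=1$. For complex $x$ we still write $z=a+ib$ with $a,b$ real. On each line $\im x=y$, the function $b$ solves $b_t=b_{xx}+2ab$.

\subsection{A strip above the real axis}
Let $z$ be as in Theorem \ref{thmA}. Given $t_1<T$ and a small $\delta>0$, put
\[
 S=\{0<\im x<\delta\},\qquad T_1=\min_{0\le y\le\delta}T(y)\le T .
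\]
In cases (B) and (C) we replace $z_0$ by $\bar z_0$ if necessary, so that $b_0$ has pattern $(-,+)$.

\begin{lem}\label{caseA}
In case {\rm(A)} we have $T_1=T$. There is $\nu\in\{1,-1\}$ such that, for $0<t<T$, the function $\nu z(\cdot,t)$ omits $(-\infty,0]$ in the upper half-plane and takes each positive value at most once.
\end{lem}
\begin{proof}
The first claim follows from $\|z(\cdot+iy,t)\|_\infty\le\|z(t)\|_\infty$ for $y>0$. Choose $\nu$ so that $\nu b_0$ has pattern $(-,+)$. If $b(t)$ has no real zero, then $z(\cdot,t)$ takes no real value in the half-plane.

Otherwise let $\gamma$ be the zero given by Lemma \ref{sturm}, and put $F=\nu(x-\gamma)z$. Then $\im F\ge0$ on $\R$ and $F=o(|x|)$ in the half-plane. By the Phragm\'en--Lindel\"of principle, $\im F>0$ there. If $\nu z(x)=v$ is real, then $F(x)=v(x-\gamma)$. So $v>0$, and $x$ is a fixed point of $\gamma+F/v$. This self-map of the half-plane is not the identity, so it has at most one fixed point.
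\end{proof}

\begin{lem}\label{caseBC}
In cases {\rm(B)} and {\rm(C)} one can choose $t_1$, $\delta$ and $M\ge0$ so that the following holds for $t_1<t<T_1$. The points of $\overline S$ where $z(\cdot,t)$ is real and $|z|\ge M$, if there are any, lie on a graph $\{\gamma(y,t)+iy:0\le y\le\delta\}$. Along this graph $z$ is real and strictly decreasing in $y$. In case {\rm(B)}, $M=0$. In case {\rm(C)}, $|z|<M$ outside a bounded subset of $\overline S$ independent of $t$.
\end{lem}
\begin{proof}
{\it Case} (B). Let $\rho>0$ be a function with Lipschitz logarithm which equals $|b_0|$ for large $|x|$. Then $|z_0'|\le C\rho$. On bounded time intervals, the heat flow of $\rho$ is comparable to $\rho$. The kernel of $\pa_s-\pa_x^2-i\beta\pa_x$, with $\beta$ real, is bounded by $e^{\beta^2s/4}$ times the heat kernel. Fix $t_1\in(0,T)$ and apply Gronwall's inequality to $z_x(x+i\beta s,s)$. For real $x$ and small $|y|$ we get
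\begin{equation}\label{tail}
 |z_x(x+iy,t_1)|\le C\rho(x).
\end{equation}

Suppose that a bounded solution of $b_t=b_{xx}+Vb$, with $V$ bounded, satisfies $b\ge c\rho$ for large $x>0$ at the initial time. The positive part of its data contributes at least $c'\rho(x)$ for large $x$. The negative part contributes $O(e^{-c'x^2})=o(\rho(x))$. So $b\ge c''\rho$ for large $x$, uniformly on bounded time intervals. The same holds for the other sign and at the other end.

It follows that $|b(x,t_1)|\ge c\rho(x)$ for large real $|x|$. By Lemma \ref{sturm}, $b(\cdot,t_1)$ has at most one zero, and $b_x>0$ there. By \eqref{tail}, if $\delta$ is small, then $b(\cdot+iy,t_1)$ has these two properties for $0\le y\le\delta$, with the same signs at $\pm\infty$. These signs persist for $t<T_1$. By Lemma \ref{sturm}, either no line contains a zero of $b(\cdot,t)$, or each line contains exactly one zero $\gamma(y,t)+iy$, at which $b_x>0$. In the second case $\gamma$ is smooth, and the Cauchy--Riemann equations give $\gamma_y=-a_x/b_x$. Hence
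\begin{equation}\label{mono}
 \frac d{dy}\,z(\gamma(y,t)+iy,t)=z_x\,(\gamma_y+i)=-\frac{|z_x|^2}{b_x}<0 .
\end{equation}

{\it Case} (C). A bounded solution in a parabolic cylinder is analytic in $x$ in the interior, up to the final time. The radius of analyticity and the bounds depend only on the cylinders and the supremum norm \cite{Friedman}. So for some $\delta_0>0$, $z$ is holomorphic in $x$ and bounded on $\{|\re x|>L+1,\ |\im x|<\delta_0\}$, uniformly for $T/2<t<T$. By the equation, it has a locally uniform limit there as $t\to T$.

A bounded solution of $b_t=b_{xx}+Vb$ on a half-line, with $V$ bounded, which vanishes at the final time vanishes identically \cite{ESS}. Since $b\not\equiv0$ is analytic, we can therefore choose $L_+>L+2$ and $L_-<-L-2$ with $b(L_\pm,T)\neq0$. Take $t_1$ close to $T$, and then $\delta$ small. Then $b(L_\pm+iy,t)\ne0$ for $0\le y\le\delta$ and $t_1\le t<T$. Moreover $b(\cdot+iy,t_1)$ has pattern $(-,+)$ on $[L_-,L_+]$, by Lemma \ref{sturm} on the real axis and continuity. Now apply Lemma \ref{sturm} on $[L_-,L_+]$ for each $y$, and use \eqref{mono}. Finally, take $M$ larger than the bound for $|z|$ outside $L_-<\re x<L_+$.
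\end{proof}

Put $M=0$ in case (A). In all three cases, for $t_1<t<T_1$,
\begin{equation}\label{once}
 z(\cdot,t)\text{ takes each real value of modulus at least $M$ at most once in }S.
\end{equation}

\begin{lem}\label{interior}
$T(y)>T_1$ for $0<y<\delta$.
\end{lem}
\begin{proof}
Fix $y$. For real $s$, let $B_s$ be the closed disc with center $s+iy$ and radius $\min(y,\delta-y)/4$. Put $N(s,t)=\max_{B_s}|z(\cdot,t)|$. In cases (A) and (B), Lemma \ref{montel}, \eqref{once} and Cauchy's estimate give $|z_{xx}|\le CN(s,t)$ on $B_s$, with $C$ independent of $s$ and $t$. By the equation,
\[
 N(s,t)\le N(s,t_1)+\int_{t_1}^t\big(CN(s,t')+N(s,t')^2\big)\,dt' .
\]
Since $N(s,t_1)\to0$ as $|s|\to\infty$, there is $L'$ such that $N(s,t)\le1$ for $|s|\ge L'$ and $t_1<t<T_1$. In case (C) we have $N(s,t)\le M$ for large $|s|$ by Lemma \ref{caseBC}. In all cases, one more application of Lemma \ref{montel} bounds $z$ on the remaining compact part of the line, uniformly for $t<T_1$.
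\end{proof}

\subsection{Behavior at the edge of a strip}
The next proposition concerns any solution with values in $C_0$, and does not use the assumptions of Theorem \ref{thmA}.

\begin{pro}\label{edge}
Let $t_1<T_1<\infty$, $d>0$, $M>0$ and $\nu\in\{1,-1\}$. Suppose that $T(0)=T_1$ and $T(y)>T_1$ for $0<y\le d$. Suppose also that, for $t_1<t<T_1$, the function $\nu z(\cdot,t)$ omits $(-\infty,-M]$ in the strip $0<\im x<d$ and takes each value in $[M,\infty)$ at most once there. Then $\nu=1$, and \eqref{pole1} holds as $t\uparrow T_1$, where $\sigma$ is holomorphic near $T_1$, $\sigma(T_1)\in\R$, and $\im\sigma(t)<0$ for real $t<T_1$.
\end{pro}
\begin{proof}
{\it Step 1: bounds.} The function $G=i(M+\nu z)^{1/2}$ has positive imaginary part in the strip, and
\[
 z=-\nu(M+G^2).
\]
Passing to the limit, this representation holds at $t=T_1$ with $\im G\ge0$. Since $z$ is bounded on the line $\im x=d/2$, Lemma \ref{pick}(i) gives
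\[
 |z(x,t)|\le C/(\im x)^2\qquad(0<\im x\le d/2,\ t_1<t\le T_1).
\]
Apply (P2) on each line. For small $\im x>0$, the function $z$ is then holomorphic, with a bound of the same form, for complex $t$ within distance $c(\im x)^2$ of $[(t_1+T_1)/2,T_1]$. Fix $x_0\in\R$ and define $z_r$ by \eqref{resc} with $t_0=T_1$. As $r\to0$, the functions $z_r$ form a normal family on the domain
\[
 U=\{\im x>0,\ \operatorname{dist}(t,(-\infty,0])<c(\im x)^2\}.
\]

{\it Step 2: the limit is self-similar.} Let $Z$ be a limit. By Lemma \ref{pick}(ii), $Z(x,0)=c_0/x^2$, where $c_0=-\nu\mu^2$ does not depend on the subsequence. The equation determines all time derivatives at $t=0$. So
\[
 Z=\sum_{k\ge0}c_kt^kx^{-2k-2}\qquad(|t|<c(\im x)^2),
\]
with real coefficients $c_k$ determined by $c_0$. Thus $Z$ is unique and invariant under scaling. The function $W=Z(\cdot,-1)$ is holomorphic in the upper half-plane, and
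\begin{equation}\label{ode}
 W''-\frac x2W'-W+W^2=0,\qquad |W|\le\frac C{(\im x)^2}.
\end{equation}
For large $|x|$ it equals the convergent series $\sum d_kx^{-2k-2}$ with $d_k=(-1)^kc_k$. Hence $W(-\bar x)=\overline{W(x)}$. As a limit of $z_r(\cdot,-1)$, it has the form $W=-\nu\tilde G^2$ with $\im\tilde G\ge0$. By Hurwitz's theorem, $\nu W$ takes each positive value at most once.

{\it Step 3: the limit is $0$ or $-6/x^2$.} Let $s\in\R$. By Lemma \ref{pick}(ii), $W_r(x)=r^2W(s+rx)$ converges to $Y=-\nu\mu_s^2/x^2$ for some $\mu_s\ge0$. Moreover
\[
 W_r''-\tfrac12r(s+rx)W_r'-r^2W_r+W_r^2=0 .
\]
So $Y''+Y^2=0$, and $Y$ is $0$ or $-6/x^2$.

If $Y=0$, the Cauchy data of $W_r$ at $x=i$ tend to zero. For small $r$ the solution of this ordinary differential equation then exists on $|x-i|<2$, so $W$ is holomorphic at $s$. If $Y=-6/x^2$, then $\nu=1$, and for every small $r$ the function $W$ takes the value $6/r^2$ at a point $s+ir(1+o(1))$. This can happen for at most one $s$. By symmetry, it can happen only for $s=0$.

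Thus $W$ extends across $\R\setminus\{0\}$. It is real there, because it is real for large real $|x|$. By reflection it is holomorphic in $\C\setminus\{0\}$, and its Laurent series converges for all $x\ne0$. On the circle $|x|=r$ we have $|x^2-r^2|=2r|\im x|$. So \eqref{ode} gives $|(x^2-r^2)^2W|\le4Cr^2$ on this circle. Cauchy's inequality for the coefficient of $x^{2-2k}$ yields
\[
 |d_k-2r^2d_{k-1}+r^4d_{k-2}|\le4Cr^{2k}\qquad(d_{-1}=0).
\]
Letting $r\to0$, we find $d_k=0$ for $k\ge1$. Hence $Z=c_0/x^2$. The equation forces $c_0\in\{0,-6\}$, and $c_0=-6$ requires $\nu=1$.

{\it Step 4: conclusion.} Choose $\eta$ so that $\overline{\cQ_\eta}\subset U$. If $c_0=0$, Proposition \ref{chart}(i) applies to $z_r$ for small $r$, so $z$ is bounded near $(x_0,T_1)$. Since $z\to0$ as $|\re x|\to\infty$ away from the real axis, it also applies for all large $|x_0|$ with one fixed $r$. As $T(0)=T_1$, there must be a point $x_0$ with $c_0=-6$. In particular $\nu=1$.

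Near such a point, $z(\cdot,T_1)$ takes the value $6/r^2$ for every small $r$. By Hurwitz's theorem it takes each large positive value at most once in the strip. So $x_0$ is unique, and $z$ is bounded outside each neighborhood of $x_0$.

Now apply Proposition \ref{chart}(ii) to $z_r$ for one small $r$, and return to the original variables. Lemma \ref{rect} with $h=0$ shows that $\im\sigma(t)<0$ for real $t<T_1$, and that \eqref{pole1} holds on the real axis near $x_0$. Its last statement gives $\sigma(T_1)=x_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{cor}}
\begin{proof}[Proof of Theorem {\rm\ref{thmA}}]
In case (A), Lemmas \ref{caseA} and \ref{interior} allow us to apply Proposition \ref{edge} with $d=\delta/2$.

Consider cases (B) and (C). By Lemma \ref{interior} there is $M'>M$ such that $|z|<M'$ on the line $\im x=\delta/2$ for $t_1<t<T_1$. By Lemma \ref{caseBC}, $z$ omits $(-\infty,-M']$ in the lower half of $S$ and omits $[M',\infty)$ in the upper half. If $T(\delta)=T_1$, the solution $z(i\delta-x,t)$ would satisfy the assumptions of Proposition \ref{edge} with $\nu=-1$. This is impossible, so $T(\delta)>T_1$. Together with Lemma \ref{interior}, this shows that the minimum defining $T_1$ is attained only at $y=0$. Hence $T_1=T$, and Proposition \ref{edge} with $\nu=1$ gives \eqref{pole1}.

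Let $\lambda(t)=-\im\sigma(t)$. It is real analytic near $T$, positive for $t<T$, and zero at $T$. So $\lambda\sim\kappa(T-t)^m$ with $\kappa>0$ and an integer $m\ge1$. By \eqref{pole1}, $\lambda^2\|z(t)\|_\infty\to6$ and $\lambda^2z(\re\sigma\pm\lambda,t)\to\pm3i$. Thus $b(t)$ has a zero within $\lambda$ of $\re\sigma$, and it is the only zero by Lemma \ref{sturm}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Suppose that $|z|\le K/(T-t)$. It suffices to prove (C), since Theorem \ref{thmA} then contradicts this bound. For $j\ge0$ and large $N$, $L_0$, put
\[
 \tau_j=2^{-j}T,\quad s_j=T-\tau_j,\quad \ell_j=(j+N)\sqrt{\tau_j},\quad L_{j+1}=L_j+2\ell_j,\quad A_j=\sup_{|x|\ge L_j}|z(x,s_j)|.
\]
At times at most $\tau_j$, the heat kernel has mass at most $\epsilon_j=e^{-(j+N)^2/4}$ outside $[-\ell_j,\ell_j]$. On $[s_j,s_{j+1}]$ we have $|z|\le2K/\tau_j$, and hence $|z(t)|\le e^Ke^{(t-s_j)\Delta}|z(s_j)|$. Therefore
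\begin{equation}\label{far}
 |z(x,t)|\le e^K(A_j+K\epsilon_j/\tau_j)\qquad(|x|\ge L_j+\ell_j,\ s_j\le t\le s_{j+1}).
\end{equation}
Inserting this in Duhamel's formula gives $A_{j+1}\le A_j+C\tau_jA_j^2+C\epsilon_j/\tau_j$, with $C=C(K)$. Now $\sum\tau_j=2T$, while $A_0$ and $\sum\epsilon_j/\tau_j$ are as small as we like if $L_0$ and $N$ are large. By induction the $A_j$ are bounded. The $L_j$ are bounded too, so \eqref{far} proves (C).
\end{proof}

\section{Generic blow-up}\label{s5}
Now $n\ge1$. We call a solution with $T<\infty$, and also its initial data, {\it noncharacteristic} if
\begin{equation}\label{nonchar}
 T(y,\tau)\ge T+\alpha\cdot y+\beta\tau-C(|y|^2+\tau^2)
\end{equation}
near the origin, for some $\alpha\in\R^n\setminus\{0\}$ and $\beta\in\R$.

\subsection{Density of noncharacteristic solutions}
\begin{lem}\label{tube}
Let $z_0\in C_0$ and $T<\infty$. There is no $\delta>0$ such that, for $t$ near $T$, $z$ is holomorphic in $|\im x|<\delta$ and $(T-t)z$ is uniformly bounded there.
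\end{lem}
\begin{proof}
Otherwise put $u=(T-t)z$ and $s=-\log(T-t)$. Then $u_s=u^2-u+e^{-s}\Delta u$, and $\Delta u$ is bounded for real $x$. So $\pa_s|u|\le|u|^2-|u|+Ce^{-s}$. Fix $s_0$ with $Ce^{-s_0}<1/8$. On the set where $|u(x,s_0)|\le1/2$, we have $|u|\le1/2$ for all later $s$, and $u\to0$ uniformly. This set contains all large real $|x|$. By Vitali's theorem, $u\to0$ locally uniformly as well. Hence $\|u(s)\|_\infty\to0$, which contradicts (P1).
\end{proof}

\begin{lem}\label{dense}
Every $z_0\in\cX$ with $T<\infty$ is a limit of noncharacteristic data in $\cX$ whose blow-up times tend to $T$.
\end{lem}
\begin{proof}
Fix a small $t_1>0$, and then a small $\delta>0$. Put $\phi(s)=s^2/(\delta^2-s^2)$ and
\[
 h(y)=\min_{|\tau|<\delta}\big(T(y,\tau)+\phi(\tau)\big)\qquad(|y|<\delta).
\]
This function is lower semicontinuous, and $h(0)\le T$.

Suppose that $h$ is constant on $|y|<\delta/4$, and let $\tau_*$ be a minimizer for $y=0$. The solution $z(x,t+i\tau_*)$ blows up at the time $T_*=h(0)-\phi(\tau_*)$. The domain $\Omega$ contains
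\[
 \{|\im x|<\delta/4,\ |\im t|<\delta,\ t_1<\re t<h(0)-\phi(\im t)\}.
\]
For real $t$ near $T_*$ and $|\im x|<\delta/8$, this set contains a polydisc as in Lemma \ref{univ}, centered at $(x,t+i\tau_*)$, with $r^2=c(T_*-t)$. Hence $|z(x,t+i\tau_*)|\le C/(T_*-t)$, contrary to Lemma \ref{tube}.

So there are $y^1,y^2$ in the ball $|y|<\delta/4$, one of them the origin, with $h(y^2)<h(y^1)$. Choose $\kappa>0$ so small that
\[
 h(y^2)+\kappa\phi(2|y^2-y^1|)<\min\{h(y^1),\,T+\delta\}.
\]
The function $T(y,\tau)+\phi(\tau)+\kappa\phi(2|y-y^1|)$ attains its minimum over $\{|y-y^1|<\delta/2,\ |\tau|<\delta\}$ at a point $(y_*,\tau_*)$. By the choice of $\kappa$, we have $y_*\ne y^1$ and $T(y_*,\tau_*)<T+\delta$. The last term of the function is smooth and has nonzero gradient at $y_*$. So $z(\cdot+iy_*,t_1+i\tau_*)$ is noncharacteristic.

These data belong to $\cX$, because $\cX$ is a closed subspace invariant under the flow and under real translations. They tend to $z_0$ as $\delta\to0$ and then $t_1\to0$. Their blow-up times are less than $T+\delta$, so they tend to $T$ by (P1).
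\end{proof}

\subsection{Solutions near a noncharacteristic solution}
\begin{pro}\label{near}
Let $z$ be noncharacteristic, in coordinates where $\alpha=|\alpha|e_1$. There are a neighborhood $\cU$ of $z_0$, finitely many products $O_k=I_k\times B_k$ of an open interval and an open ball in $\R^{n-1}$, compact intervals $J_k$, and a compact set $\cK\subset\bigcup O_k$, as follows. For every $\tilde z_0\in\cU$, with solution $\tilde z$ and $\tilde T=T[\tilde z_0]$:
\begin{enumerate}[\rm(a)]
\item $\tilde T$ is interior to each $J_k$, and $\tilde z$ is bounded on $(\R^n\setminus\cK)\times(0,\tilde T)$.
\item For each $k$, Proposition \ref{chart}{\rm(ii)} applies to a fixed rescaling of $\tilde z$. In the original variables it gives a function $\sigma_k(x',t)$, holomorphic near $\overline{B_k}\times J_k$ and holomorphic in $\tilde z_0$. On $\overline{B_k}\times J_k$ we have $\re\sigma_k\in I_k$ and $\im\pa_t\sigma_k>0$. Each function $\im\sigma_k(x',\cdot)$ has a zero $\theta_k(x')$ interior to $J_k$.
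\item For $x\in I_k\times\overline{B_k}$ and $t\in J_k$ with $t<\tilde T$, we have $\im\sigma_k<0$, and $\tilde z$ agrees with the extension given by Proposition \ref{chart}{\rm(ii)}. In particular it satisfies \eqref{polen} with $\sigma=\sigma_k$.
\end{enumerate}
\end{pro}
\begin{proof}
{\it Step 1: blow-up limits.} By \eqref{nonchar} and the implicit function theorem, $\Omega$ contains all points with $(\im x,t)$ near $(0,T)$ and $\im x_1>\psi(\im x',t)$. Here $\psi$ is smooth and
\[
 \psi(y',t)=\frac{\re t-T-\beta\im t}{|\alpha|}+O(|y'|^2+|t-T|^2).
\]
Fix $x_0\in\R^n$ and define $z_r$ by \eqref{resc} with $t_0=T$. As $r\to0$, the domains of $z_r$ exhaust $\{\im x_1>0\}\times\C^n$. By Lemma \ref{univ} the family is normal, and each limit satisfies $|Z|\le C/(\im x_1)^2$.

For fixed $x_1$, the function $Z$ is bounded and entire in $(x',t)$. So it depends only on $x_1$, and $Z''+Z^2=0$. The first integral $Z'^2+\frac23Z^3$ vanishes, as we see by letting $\im x_1\to\infty$. Hence $Z=0$ or $Z=-6/(x_1-c)^2$. The set of limits is closed and invariant under scaling. If $c\ne0$, further rescaling of $-6/(x_1-c)^2$ tends to zero. So there are two alternatives: either $0$ is a limit, and we call $x_0$ {\it regular}, or $z_r\to-6/x_1^2$, and we call $x_0$ {\it singular}.

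{\it Step 2: charts.} Take $\eta=1$. For each $x_0$ choose a small $r$ such that $z_r$ satisfies the corresponding assumption of Proposition \ref{chart} with $\epsilon/2$. We call $(x_0,r)$ a {\it chart}. By the decay of $z$ in $\Omega$, all large $|x_0|$ have regular charts with a common $r$.

In a singular chart, pass to the original variables. Lemma \ref{rect} gives $\sigma(x_0',T)=x_{0,1}$, and $\im\sigma(x',t)\le\psi(\im x',t)$ for complex $(x',t)$ near $(x_0',T)$. The two sides agree at $(x_0',T)$, so their differentials agree there. Thus $\im\sigma_t(x_0',T)=1/|\alpha|>0$. Let $I=\{x_1\in\R:|x_1-x_{0,1}|<r/4\}$. We can choose a small interval $J$ around $T$, and then a small ball $B$ around $x_0'$, for which (b) holds when $\tilde z_0=z_0$.

{\it Step 3: return to real points.} Fix a chart and work in its rescaled variables. At $t=-1$, for real $x'$ with $|x_j|\le1$, the rectangles of Lemma \ref{rect} with $h=0$ lie in $\Omega$, by \eqref{nonchar}. If $\tilde z_0$ is close to $z_0$, then $\tilde z$ is holomorphic near these rectangles and satisfies the same assumption of Proposition \ref{chart}. The required closeness is uniform over the charts with large $|x_0|$.

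So $\tilde z$ agrees with its extension near the real points of these rectangles. In a singular chart, its function $\sigma$ satisfies $\im\sigma(x',-1)<0$. By analyticity in $t$, the agreement persists for real $t\in[-1,1]$ as long as $\tilde z$ exists and, in a singular chart, $\im\sigma(x',t)<0$. The function $\im\sigma(x',\cdot)$ cannot reach zero while $\tilde z$ exists. Indeed, \eqref{est} would then make $\tilde z$ unbounded at the real point $(\sigma,x')$.

Taking $\tilde z=z$, we see that the singular points are exactly the blow-up points, and that they form a nonempty compact set. Cover it by finitely many of the sets $I\times B$, and let $\cK$ be a compact neighborhood of it inside their union. The closure of $\R^n\setminus\cK$ is covered by finitely many regular charts and the charts with large $|x_0|$.

If $\cU$ is small, (b) persists by the continuous dependence of $\sigma_k$, and (c) was just proved. By (c), $\tilde T$ is at most the value of $\theta_k$ at the center of $B_k$. This value tends to $T$ as $\tilde z_0\to z_0$. With (P1), we get $\tilde T\to T$. The regular charts then give (a).
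\end{proof}

It follows from (a)--(c) that
\begin{equation}\label{min}
 \tilde T=\min_k\,\min_{\overline{B_k}}\theta_k .
\end{equation}
Each minimizer $(k,x')$ gives a blow-up point $(\sigma_k(x',\tilde T),x')$, and every blow-up point in $O_k$ has this form. In particular $\tilde T$ is continuous on $\cU$.

\subsection{Proof of Theorem \ref{thmB}}
Let $\cP$ be the set of data in $\cX$ with the following properties. The data belong to some neighborhood $\cU$ from Proposition \ref{near}, the solution has exactly one blow-up point, and the Hessian of $\theta_k$ is positive definite at this point for some $O_k$ containing it.

The set $\cP$ is open. Indeed, by \eqref{min} the blow-up points of nearby solutions are near the given one, and there $\theta_k$ remains strictly convex. The solutions \eqref{schochet} with poles on the negative imaginary axis belong to $\cP$. For them $T(y,\tau)$ is smooth with $\pa_yT>0$, since it is determined by $\im\sigma_1(T(y,\tau)+i\tau)=y$.

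\begin{proof}[Proof of {\rm(i)}]
By Lemma \ref{dense} and the continuity of $\tilde T$, it suffices to show that $\cP$ is dense in $\cU\cap\cX$. Schwartz functions are dense in $\cX$. So let $\varphi\in\cU\cap\cX$ be a Schwartz function, and now let $z$ denote its solution.

Consider the generators of the symmetries of \eqref{eq}:
\[
 \pa_{x_j},\qquad \pa_t,\qquad x_j\pa_{x_l}-x_l\pa_{x_j}\ \ (j<l),\qquad x\cdot\nabla+2t\pa_t+2 .
\]
Call them $\Lambda_1,\dots,\Lambda_N$, and let $V_q$ be the vector field part of $\Lambda_q$. Since $z(t)$ remains a Schwartz function, $\Lambda_qz$ solves the linearized equation in $\cX$. Let $z^\lambda$ be the solution with data
\[
 \varphi+i\sum_q\lambda_q(\Lambda_qz)(\cdot,0),\qquad\lambda\in\R^N\text{ small}.
\]
Then $\pa_{\lambda_q}z^\lambda=i\Lambda_qz$ at $\lambda=0$. By analytic continuation, this identity also holds for the extensions in each singular chart.

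Let $\Phi=x_1-\sigma_k$. By \eqref{est} and Cauchy's estimates, any first derivative in $(x,t,\lambda)$ satisfies $\pa z=12g\,\Phi^{-3}\pa\Phi+O(|\Phi|^{-2})$ as $\Phi\to0$ with $\im\Phi>0$. Comparing the leading terms, we get $\pa_{\lambda_q}\Phi=iV_q\Phi$ on $\{\Phi=0\}$. Differentiating $\im\sigma_k(x',\theta_k)=0$ gives, at $\lambda=0$,
\[
 \pa_{\lambda_q}\theta_k(x')=\frac{\re V_q\Phi}{\im\pa_t\sigma_k}.
\]
The right side is evaluated at the real point $x=(\sigma_k(x',\theta_k),x')$, $t=\theta_k$.

Put $\mathbf n=\re\nabla_x\Phi/\im\pa_t\sigma_k$, which is nonzero, and $\ell=\re\Phi_t/\im\pa_t\sigma_k$. The components of $\nabla_\lambda\theta_k$ are then
\[
 \mathbf n_j,\qquad \ell,\qquad x_j\mathbf n_l-x_l\mathbf n_j,\qquad x\cdot\mathbf n+2\theta_k\ell .
\]
We have $|\mathbf n|^2x_j=(x\cdot\mathbf n)\mathbf n_j+\sum_l(x_j\mathbf n_l-x_l\mathbf n_j)\mathbf n_l$. So there is a smooth map $\cF$, defined where $\mathbf n\ne0$ and independent of $k$, such that
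\[
 \cF(\nabla_\lambda\theta_k,\theta_k)=(\sigma_k(x',\theta_k),x')\qquad\text{at }\lambda=0 .
\]
For small $\lambda$, the map $\cF_k(x')=\cF(\nabla_\lambda\theta_k,\theta_k)$ is therefore an injective immersion of $\overline{B_k}$. It differs from $(\sigma_k(x',\theta_k),x')$ by $o(1)$ as $\lambda\to0$.

By \eqref{min}, the blow-up time $\tilde T(\lambda)$ is a minimum of functions bounded in $C^2$, so it is semiconcave. By Alexandrov's theorem, it has a second order Taylor expansion at almost every $\lambda$. Fix such a $\lambda$ close to $0$.

At every minimizer $(k,x')$ in \eqref{min} we have $\theta_k=\tilde T$ and $\nabla_\lambda\theta_k=\nabla\tilde T$. So $\cF_k(x')$ is the same for all minimizers, and the blow-up set has diameter $o(1)$. It lies in $\cK$, so by Lebesgue's covering lemma it lies in a single $O_k$. By the injectivity of $\cF_k$, it is one point.

The function $(x',\lambda)\mapsto\theta_k(x',\lambda)-\tilde T(\lambda)$ is nonnegative and vanishes at the corresponding point. So its Hessian there is positive semidefinite. Suppose that a vector $v\neq0$ lies in the kernel of $\nabla'^2\theta_k$. Then $(v,0)$ lies in the kernel of the full Hessian, and so $\pa_v\nabla_\lambda\theta_k=0$. Also $\pa_v\theta_k=0$. Hence $\pa_v\cF_k=0$, which is impossible for an immersion. Thus $\nabla'^2\theta_k$ is positive definite, and the data of $z^\lambda$ belong to $\cP$.
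\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $z_0\in\cP$, and put $\Phi=x_1-\sigma_k$. By Proposition \ref{near}, $z$ is bounded outside each neighborhood of its blow-up point. Near that point,
\[
 z=-6\,\nabla\Phi\cdot\nabla\Phi/\Phi^2+O(1/|\Phi|).
\]
This formula is unchanged by Euclidean motions, and by multiplication of $\Phi$ by a nonvanishing holomorphic function.

At the blow-up point $\nabla'\theta_k=0$. So $\nabla\Phi$ is real there, and $\im\nabla'^2\sigma_k=-(\im\pa_t\sigma_k)\nabla'^2\theta_k$ is negative definite. Move this point to the origin, turn $\nabla\Phi$ into a positive multiple of $e_1$, and solve $\Phi=0$ for $x_1=\sigma(x',t)$. At $(0,T)$ we then have $\nabla'\sigma=0$ and $\im\sigma_t>0$, and $\im\nabla'^2\sigma$ is negative definite. This proves \eqref{polen} and the expansion of $\sigma$.

Finally, $\im\sigma(x',T)\le0$ for small real $x'$. Hence, as $(x,t)\to(0,T)$ with $t<T$,
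\[
 |x_1-\sigma|\ge|\im\sigma|\ge(\im c-o(1))(T-t).
\]
Equality holds asymptotically for $x'=0$ and $x_1=\re\sigma$. Therefore $(T-t)^2\|z(t)\|_\infty\to6/(\im c)^2$.
\end{proof}

\end{document}
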